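\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem*{defn}{Definition}

\title[The degree of mobility of Einstein metrics: a short proof]
{The degree of mobility of Einstein metrics:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matveev and Rosemann determined the possible degrees of mobility of simply connected
Riemannian and Lorentzian Einstein manifolds that carry a projectively, but not affinely,
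equivalent metric. We give a short and self-contained proof of their theorem. It is based on
diagonalizing the solutions of the metrizability equation on the image of the Weyl tensor,
and it treats both signatures and all values of the scalar curvature at once.
\end{abstract}
\maketitle

\section{Introduction}

This article gives an elementary proof of a theorem of Matveev and Rosemann \cite{MR} on the
metrics that share their geodesics with an Einstein metric.

Two pseudo-Riemannian metrics are \emph{projectively equivalent} if they have the same geodesics
up to parametrization, and \emph{affinely equivalent} if they have the same Levi-Civita connection.
The metrics projectively equivalent to $g$ are parametrized by the invertible solutions of the linear
equation \eqref{eq:main} below. The dimension of its solution space is the
\emph{degree of mobility} $D(g)$. All objects are smooth and all manifolds are connected.
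Lorentzian signature means $(-,+,\dots,+)$, which is no restriction since $D(-g)=D(g)$.

\begin{thm}[{\cite[Theorem 1]{MR}}]\label{thm:main}
Let $g$ be a Riemannian or Lorentzian Einstein metric on a simply connected manifold $M$ of
dimension $n\geq 3$, and assume that some metric is projectively but not affinely equivalent to $g$.
Then $D(g)\geq 2$, and $D(g)$ has one of the following forms:
\begin{itemize}
\item[(i)] $\frac{k(k+1)}{2}+l$ with $n\geq 5$, $0\leq k\leq n-4$ and
$1\leq l\leq \lfloor\frac{n+1-k}{5}\rfloor$;\vspace{1mm}
\item[(ii)] $\frac{k(k+1)}{2}+l$ with $n\geq 5$, $k\equiv n-3 \pmod 5$, $2\leq k\leq n-3$ and
$l=\lfloor\frac{n+2-k}{5}\rfloor$, in Lorentzian signature only;\vspace{1mm}
\item[(iii)] $\frac{(n+1)(n+2)}{2}$.
\end{itemize}
Conversely, for every $n\geq 3$ and either signature, each number $\geq 2$ allowed by this list is
the degree of mobility of a metric satisfying the assumptions.
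\end{thm}

Without the Einstein condition, the corresponding list is due to Shandra \cite{Sha} in Riemannian
signature (with a correction in \cite{KMMS}) and to Fedorova and Matveev \cite{FM} in Lorentzian
signature. The proof in \cite{MR}, which is the only proof of Theorem~\ref{thm:main} known to us,
builds on \cite{FM} and has three cases. For nonzero scalar curvature it uses the holonomy
decomposition of the metric cone and the classification of parallel symmetric tensors on cones of
index at most two \cite[Theorem 5]{FM}. One class of Ricci flat metrics is reduced to this case by a
local change of metric and a local-to-global argument. The remaining Ricci flat metrics are analysed
in a local normal form, also taken from \cite{FM}.

The proof below needs neither these cases nor these tools. It rests on two observations.
First, for a timelike vector $Z$, the values $W(X,Y)Z$ of the Weyl tensor span a positive definite
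subspace that is invariant under all solutions of \eqref{eq:main}. The Euclidean spectral theorem
therefore suffices, and Jordan blocks never appear. Second, the resulting eigenvalues define
parallel subbundles of the cotractor bundle, whose ranks can be added up even when the scalar
curvature vanishes and the cone construction is not available. The argument also shows that a value
occurring only in (ii) forces the scalar curvature to be negative.

Apart from textbook facts, we quote only Sinjukov's correspondence between metrics and solutions of
\eqref{eq:main}, on which the definition of $D(g)$ is based. Several ingredients that we prove are,
however, not new. Proposition~\ref{prop:ext} is due to Kiosak and Matveev \cite{KM}, see also
Mike\v{s} \cite{Mik}; our proof is a shortened form of the divergence computation in \cite{KM}.
The tractor connection is classical \cite{BEG}, and its relation to \eqref{eq:main} is developed
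in \cite{EM,CGM,GM}. The idea that parallel vectors account for the summand $k(k+1)/2$, and that each
curved factor needs an extra, radial, dimension, comes from \cite{Sha,FM,MR}. The commutation property
in the proof of Lemma~\ref{lem:point} has a known analogue for parallel endomorphisms
\cite[Proposition 1.8]{Bou}. Finally, we realize the values by products of cones as in \cite{MR},
with explicit factors in place of generic ones.

\subsection{Organisation of the article}
Section~\ref{sec:basic} identifies the solutions of \eqref{eq:main} with parallel sections of a
vector bundle. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main} and begins with an outline.

\section{Basic formulas}\label{sec:basic}

We identify $TM\otimes TM$ with $\mathrm{End}(TM)$ by $(X\otimes Y)Z=g(Y,Z)X$ and write
\[
X\odot Y=X\otimes Y+Y\otimes X,\qquad X\wedge Y=X\otimes Y-Y\otimes X,\qquad X^\flat=g(X,\cdot).
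\]
In sums, $e_a$ and $e^a$ denote $g$-dual bases. Every self-adjoint endomorphism $A$ satisfies
\begin{equation}\label{eq:comm}
[X\wedge Y,A]=X\odot AY-Y\odot AX.
\end{equation}

\begin{lem}\label{lem:plane}
Let $X,Y$ be linearly independent. A self-adjoint endomorphism $A$ that commutes with $X\wedge Y$
acts as a scalar on $\spn\{X,Y\}$.
\end{lem}
\begin{proof}
By \eqref{eq:comm}, $X^\flat\cdot(AY)^\flat=Y^\flat\cdot(AX)^\flat$ as polynomials. Hence $X^\flat$
divides $(AX)^\flat$, say $AX=aX$, and cancelling $X^\flat$ gives $AY=aY$.
\end{proof}

\begin{defn}
Let $\A(g)$ be the space of fields $L$ of self-adjoint endomorphisms such that
\begin{equation}\label{eq:main}
\nabla_XL=X\odot\Lambda\qquad\text{for all }X\in TM
\end{equation}
for some vector field $\Lambda$. We put $D(g)=\dim\A(g)$.
\end{defn}

The trace of \eqref{eq:main} gives $\Lambda=\frac12\operatorname{grad}\tr L$, so $\Lambda$ is
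determined by $L$, and $\nabla\Lambda$ is self-adjoint. By a result of Sinjukov \cite{Sin}, see also
\cite[Section 2.2]{KM}, the formula $\bar g=|\det L|^{-1}g(L^{-1}\cdot,\cdot)$ is a bijection from the
invertible elements of $\A(g)$ to the metrics projectively equivalent to $g$, and $\bar g$ is affinely
equivalent to $g$ exactly when $\Lambda\equiv0$. As $\Id\in\A(g)$, a solution with
$\Lambda\not\equiv 0$ forces $D(g)\geq2$.

Let $g$ be Einstein, $\mathrm{Ric}=(n-1)c\,g$ with $c$ constant. With
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the Weyl tensor of $g$ is
\[
W(X,Y)=R(X,Y)-c\,X\wedge Y.
\]
It has the algebraic symmetries of a curvature tensor and its Ricci contraction is zero. The contracted
second Bianchi identity gives $\sum_a(\nabla_{e_a}W)(X,Y)e^a=0$.

\begin{prop}[\cite{KM}]\label{prop:ext}
Let $g$ be Einstein and suppose $\Lambda\not\equiv0$ for some element of $\A(g)$. Then every
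$L\in\A(g)$ satisfies
\begin{equation}\label{eq:WL}
W(X,Y)\Lambda=0,\qquad [W(X,Y),L]=0,
\end{equation}
and there is a unique function $\mu$ with
\begin{equation}\label{eq:ext}
\nabla\Lambda=\mu\,\Id-cL,\qquad \d\mu=-2c\,\Lambda^\flat.
\end{equation}
\end{prop}
\begin{proof}
Consider the self-adjoint field $\Psi=\nabla\Lambda+cL+c(\tr L)\Id$. Differentiating \eqref{eq:main}
gives $[R(X,Y),L]=Y\odot\nabla_X\Lambda-X\odot\nabla_Y\Lambda$, which by \eqref{eq:comm} means
\begin{equation}\label{eq:int}
[W(X,Y),L]=-[X\wedge Y,\Psi].
\end{equation}
Apply both sides to $Z$ and take the scalar product with $Z$. By pair symmetry, the result is
$W(LZ,Z)=Z\wedge\Psi Z$. We take the divergence of this identity at a point where $\nabla Z=0$.
Using \eqref{eq:main} and the fact that $W$ is trace free and divergence free, we find
\begin{equation}\label{eq:div}
W(\Lambda,Z)Z=g(\delta,Z)Z-(\nabla_Z\Psi)Z,\qquad\text{where }\delta=\textstyle\sum_a(\nabla_{e_a}\Psi)e^a.
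\end{equation}
The three summands of $\Psi$ give
\[
(\nabla_X\Psi)Y-(\nabla_Y\Psi)X=R(X,Y)\Lambda+c(X\wedge Y)\Lambda-2c(X\wedge Y)\Lambda=W(X,Y)\Lambda.
\]
By the first Bianchi identity, $(\nabla_X\Psi)Y+W(\Lambda,X)Y$ is therefore symmetric in $X,Y$,
and polarizing \eqref{eq:div} yields
\begin{equation}\label{eq:pol}
\nabla_X\Psi+W(\Lambda,X)=\tfrac12\big(g(\delta,X)\Id+X\otimes\delta\big).
\end{equation}
The skew-adjoint part of \eqref{eq:pol} is $W(\Lambda,X)=\frac14X\wedge\delta$, and its Ricci contraction
is $0=(n-1)\delta$. Hence $W(\Lambda,X)=0$, which is equivalent to the first equation in \eqref{eq:WL},
and $\nabla\Psi=0$.

So far $L$ was arbitrary. Now take a solution $L_0$ and a point $p$ with $\Lambda_0(p)\neq0$. Since
$W(\Lambda_0,X)=0$, equation \eqref{eq:int} for $L$ shows that $\Psi$ commutes with all
$\Lambda_0\wedge X$. By Lemma~\ref{lem:plane}, $\Psi=a\,\Id$ at $p$ for some $a\in\R$. As $\Psi$ is
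parallel, this holds on all of $M$. Then \eqref{eq:int} gives the second equation in \eqref{eq:WL},
and \eqref{eq:ext} holds with $\mu=a-c\tr L$.
\end{proof}

The \emph{tractor bundle} is $\T=TM\oplus\R\xi$, where $\xi$ spans a trivial line bundle. It carries the connection
\begin{equation}\label{eq:tractor}
\hat\nabla_XY=\nabla_XY-c\,g(X,Y)\xi,\qquad\hat\nabla_X\xi=X.
\end{equation}
For any metric $g$ and any constant $c$, the curvature of \eqref{eq:tractor} is
\begin{equation}\label{eq:curv}
\hat R(X,Y)Z=R(X,Y)Z-c(X\wedge Y)Z,\qquad \hat R(X,Y)\xi=0.
\end{equation}
Write an arbitrary section of $S^2\T$ as $\hat L=L-\Lambda\odot\xi+\mu\,\xi\otimes\xi$. Then
\[
\hat\nabla_X\hat L=(\nabla_XL-X\odot\Lambda)-(\nabla_X\Lambda-\mu X+cLX)\odot\xi
+\big(X\mu+2c\,g(\Lambda,X)\big)\xi\otimes\xi .
\]
Thus, under the assumptions of Proposition~\ref{prop:ext}, \emph{$L\mapsto\hat L$ is an isomorphism from
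$\A(g)$ onto the space of parallel sections of $S^2\T$}. The solution $\Id$ corresponds to
\[
H=g^{-1}+c\,\xi\otimes\xi,
\]
which is degenerate if $c=0$. We view $\hat L$ and $H$ both as symmetric forms on $\T^*$ and as maps
$\T^*\to\T$, and we identify $T^*M$ with the annihilator of $\xi$ in $\T^*$. Recall that kernels and
images of parallel bundle maps are parallel subbundles, and so are intersections of parallel subbundles.
In particular, they have constant rank.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Scheme of the proof}

In Section~\ref{sec:weights} we diagonalize all $L\in\A(g)$ simultaneously on the image of $W$. The
eigenvalues are linear functions of $L$, which we call weights. It follows that $D(g)=k(k+1)/2+l$, where
$k$ counts the independent parallel sections of $\T$ and $l$ the independent weights. In
Section~\ref{sec:count} we show that $l$ independent weights give a direct sum of $l$ subbundles inside
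a bundle of rank $n+1-k$. These have rank at least $5$, with at most one exception of rank $4$. The
exception produces (ii). The examples are constructed in Section~\ref{sec:real}.

In Sections~\ref{sec:weights} and \ref{sec:count}, $(M,g)$ satisfies the assumptions of Theorem~\ref{thm:main}.

\subsection{The action of the solutions on the Weyl tensor}\label{sec:weights}

For $p\in M$ and a linear function $\rho:\A(g)\to\R$, put
\begin{align*}
S_p&=\spn\{W(X,Y)Z: X,Y,Z\in T_pM\},\\
S_p^\rho&=\{Y\in S_p: LY=\rho(L)Y\text{ for all }L\in\A(g)\}.
\end{align*}
We call $\rho$ a \emph{weight} if $S_p^\rho\neq0$ for at least one $p$.

\begin{lem}\label{lem:point}
At every point $p$ the following hold.
\begin{enumerate}
\item $S_p=\bigoplus_\rho S_p^\rho$.
\item If $S_p^\rho\neq0$, then either $\dim S_p^\rho\geq4$, or $\dim S_p^\rho=3$ and $g$ is degenerate on $S_p^\rho$.
\end{enumerate}
\end{lem}
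\begin{proof}
Let $A$ be a self-adjoint endomorphism of $T_pM$ commuting with all $W(X,Y)$. Then $AW(X,Y)$ is
skew-adjoint, is skew in $X,Y$, satisfies the first Bianchi identity, and $\sum_aAW(X,e_a)e^a=0$.
So $AW$ is an algebraic curvature tensor with zero Ricci contraction. The pair symmetries of $AW$ and $W$ give
\[
g(AW(X,Y)Z,T)=g(W(Z,T)AX,Y)=g(W(AX,Y)Z,T),
\]
that is, $AW(X,Y)=W(AX,Y)$. By \eqref{eq:WL}, all this applies to polynomials in any $L\in\A(g)$.

(1) For $L,L'\in\A(g)$, the endomorphism $L'$ commutes both with $W(LX,Y)=LW(X,Y)$ and with $W(X,Y)$.
Hence $[L,L']W(X,Y)=0$, so the solutions commute on $S_p$. Let $Z$ be a vector such that $Z^\perp$ is
positive definite. The subspace $\spn\{W(X,Y)Z:X,Y\in T_pM\}$ lies in $Z^\perp$, and it is invariant
under $\A(g)$ because $LW(X,Y)Z=W(LX,Y)Z$. By the spectral theorem it is spanned by common eigenvectors.
In Riemannian and in Lorentzian signature such vectors $Z$ span $T_pM$, and (1) follows.

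(2) Choose $L$ on which the finitely many weights occurring at $p$ take distinct values. A suitable
polynomial $A$ in $L$ acts on $S_p$ as the projection onto $S_p^\rho$. Then $AW$ is a nonzero algebraic
curvature tensor with zero Ricci contraction. Its values span $S_p^\rho$, so with all indices raised it
lies in $\bigotimes^4S_p^\rho$. In particular $\dim S_p^\rho\geq 2$. If $S_p^\rho$ is nondegenerate, its
dimension is at least $4$, since in lower dimensions a curvature tensor is determined by its Ricci
contraction. It remains to exclude a degenerate plane. Such a plane has an orthogonal basis $\nu,e$ with
$\nu$ null and $g(e,e)=1$. Then $AW$ is a nonzero multiple of $(\nu\wedge e)\otimes(\nu\wedge e)$, whose
Ricci contraction is $\pm\nu\otimes\nu\neq0$, a contradiction.
\end{proof}

Let $P\subseteq\T$ be the subbundle spanned by the parallel sections of $\T$, and let $U\subseteq\T^*$ be its
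annihilator. We define
\[
k=\rk P,\qquad l=\text{the dimension of the span of the weights in }\A(g)^*.
\]
Thus $\rk U=n+1-k$. By \eqref{eq:curv}, the common kernel of the operators $\hat R(X,Y)$ at $p$ is
$S_p^\perp\oplus\R\xi$, the annihilator of $S_p^\flat$. This kernel contains $P_p$, so
$S_p^\flat\subseteq U_p$. Moreover $\Lambda\perp S_p$ by \eqref{eq:WL}, and therefore
\begin{equation}\label{eq:LS}
\hat LY^\flat=LY,\qquad HY^\flat=Y\qquad\text{for }Y\in S_p.
\end{equation}

\begin{lem}\label{lem:D}
We have $D(g)=k(k+1)/2+l$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:point}(1) and \eqref{eq:LS}, all weights vanish on $L$ if and only if
$\hat LS_p^\flat=0$ for all $p$. Since $\hat L$ is symmetric, this says that the curvature vanishes on
the image of $\hat L$. That image is a parallel subbundle and $M$ is simply connected, so it is flat
if and only if it lies in $P$. Hence the common kernel of the weights, which has codimension $l$ in
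$\A(g)$, corresponds to the parallel sections of $S^2P$. These form a space of dimension $k(k+1)/2$.
\end{proof}

\subsection{The range of the integers $k$ and $l$}\label{sec:count}

For a weight $\rho$, consider the parallel subbundles
\begin{align*}
U^\rho&=\{\alpha\in U:\hat L\alpha=\rho(L)H\alpha\text{ for all }L\in\A(g)\},\\
N^\rho&=\{\alpha\in U^\rho:H(\alpha,U^\rho)=0\}.
\end{align*}
By \eqref{eq:LS}, $(S_p^\rho)^\flat\subseteq U_p^\rho$ for all $p$.

\begin{lem}\label{lem:sum}
The map $H$ is injective on each $U^\rho$. If $\rho_1,\dots,\rho_l$ are linearly independent weights,
then the sum $U^{\rho_1}+\dots+U^{\rho_l}$ is direct and $H$-orthogonal.
\end{lem}
\begin{proof}
All objects are parallel, so we may work at a single point. We choose one where $\Lambda_0\neq0$ for some
$L_0\in\A(g)$. Let $\alpha\in U^\rho$ and $H\alpha=0$. Then $\alpha$ vanishes on $TM$, and
\[
0=\rho(L_0)H\alpha=\hat L_0\alpha=\alpha(\xi)(\mu_0\xi-\Lambda_0).
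\]
So $\alpha(\xi)=0$ as well, and $\alpha=0$.

Next choose $L_j\in\A(g)$ with $\rho_i(L_j)=\delta_{ij}$, and let $\alpha_i\in U^{\rho_i}$. If
$\sum_i\alpha_i=0$, applying $\hat L_j$ gives $H\alpha_j=0$, hence $\alpha_j=0$. For $i\neq j$ we have
$H(\alpha_j,\alpha_i)=\hat L_j(\alpha_j,\alpha_i)=0$, because $\hat L_j\alpha_i=0$.
\end{proof}

\begin{lem}\label{lem:rank}
For every weight $\rho$, either $\rk U^\rho\geq5$, or $\rk U^\rho=4$ and $\rk N^\rho\geq2$.
\end{lem}
\begin{proof}
We first check that $\Omega=\{p:S_p^\rho\neq0\}$ is open. Fix $q\in M$. For each weight $\sigma$ we have
$\rk U^\sigma\geq3$ by Lemma~\ref{lem:point}(2), so $U_q^\sigma$ contains a nonzero $Y^\flat\in T_q^*M$.
The $TM$-component of $\hat LY^\flat=\sigma(L)HY^\flat$ reads $LY=\sigma(L)Y$. Thus every weight is a
joint eigenvalue of $\A(g)$ on $T_qM$, and there are at most $n$ weights. The polynomial $A$ in the
proof of Lemma~\ref{lem:point}(2) can therefore be chosen independently of $p$, and
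$\Omega=\{AW\neq0\}$ is open.

By \eqref{eq:tractor}, a local section $\alpha$ of $T^*M\subset\T^*$ satisfies
\begin{equation}\label{eq:leave}
(\hat\nabla_X\alpha)(\xi)=-\alpha(X).
\end{equation}
So the nonzero parallel subbundle $U^\rho$ cannot lie in $T^*M$ over all of $\Omega$. Over a smaller open
set, $U^\rho\cap T^*M$ is then a subbundle of corank one in $U^\rho$, and it contains $(S^\rho)^\flat$.
By Lemma~\ref{lem:point}(2), $\rk U^\rho\geq4$.

If $\rk U^\rho=4$, then $U^\rho\cap T^*M=(S^\rho)^\flat$ is degenerate throughout this open set. As $g$
has index at most one, its radical is a line bundle. Let $\nu$ be a nowhere vanishing local section of
the radical, choose $X$ with $\nu(X)\neq0$, and put $\nu'=\hat\nabla_X\nu$. By \eqref{eq:leave},
$U^\rho=(S^\rho)^\flat\oplus\R\nu'$. Differentiating $H(\nu,\nu)=0$ gives $H(\nu,\nu')=0$, so $\nu$ is a
section of $N^\rho$. Since $N^\rho$ is parallel, it also contains $\nu'$.
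\end{proof}

We can now prove the first direction of Theorem~\ref{thm:main}. If $l=0$, there are no weights, since
every weight has $\rho(\Id)=1$. Then $W=0$, so $\T$ is flat and $k=n+1$. Lemma~\ref{lem:D} gives (iii).

If $l\geq1$ and $k+5l\leq n+1$, then $k$ and $l$ are as in (i). Here $n\geq5$, since otherwise $k=0$,
$l=1$ and $D(g)=1$.

Finally, let $k+5l>n+1$, and choose linearly independent weights $\rho_1,\dots,\rho_l$. By Lemma~\ref{lem:sum},
\begin{equation}\label{eq:count}
\rk U^{\rho_1}+\dots+\rk U^{\rho_l}\leq\rk U=n+1-k\leq 5l-1.
\end{equation}
By Lemma~\ref{lem:rank}, one of the summands, say $U^{\rho_1}$, has rank $4$. Then $N^{\rho_1}$ is totally
isotropic, has rank at least $2$, and meets $\ker H$ trivially. So $H=g^{-1}+c\,\xi\otimes\xi$ has at
least two negative directions. This means that $g$ is Lorentzian, $c<0$, and $H$ is nondegenerate of
index $2$. A second summand $U^{\rho_i}$ of rank $4$ would give a totally isotropic subbundle
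$N^{\rho_1}\oplus N^{\rho_i}$ of rank at least $4$, which is impossible. Hence equality holds throughout
\eqref{eq:count}:
\[
k+5l=n+2,\qquad U=U^{\rho_1}\oplus\dots\oplus U^{\rho_l}.
\]
The sum is orthogonal, so $H(N^{\rho_1},U)=0$. In other words, the injective map $H$ sends $N^{\rho_1}$ into
$P$, and $k\geq2$. Together with $k=n+2-5l$ and $l\geq1$, this gives all the conditions in (ii).

\subsection{Realization of the values}\label{sec:real}

By a \emph{cone} we mean a pseudo-Riemannian manifold $(\hat M,\hat g)$ with a vector field $\xi$ such that
$\hat\nabla\xi=\Id$, where $\hat\nabla$ is now the Levi-Civita connection of $\hat g$. Flat spaces and
products of cones are cones. On any cone, $\hat R(\cdot,\cdot)\xi=0$ and hence $\hat R(\xi,\cdot)=0$.

Let $\hat M$ be a Ricci flat cone of dimension $n+1$, let $c=\pm1$, and let $M$ be a coordinate ball in the
hypersurface $\hat g(\xi,\xi)=c$, with the induced metric $g$. Then $\xi$ is normal to $M$, and the Gauss
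and Weingarten formulas are exactly \eqref{eq:tractor}. So $T\hat M|_M=\T$ and $H=\hat g^{-1}$. Contracting
\eqref{eq:curv} shows that $g$ is Einstein with $\mathrm{Ric}=(n-1)c\,g$.

We use two kinds of Ricci flat factors. Their connections and curvatures follow from the standard formulas
for warped products \cite[Chapter 7]{ON}. In each we single out distributions $S\subset F$.

\begin{ex}\label{ex:C}
For $m\geq5$, let $(Q,h)$ be the product of a Riemannian or Lorentzian surface of constant curvature $m-2$
with a round $(m-3)$-sphere of curvature $\frac{m-2}{m-4}$. Then $\mathrm{Ric}^h=(m-2)h$. Let $C_m$ be
$\R_{>0}\times Q$ with $\hat g=\d r^2+r^2h$ and $\xi=r\partial_r$. For vector fields $X,Y,Z$ on $Q$,
\[
\hat\nabla_XY=\nabla^h_XY-r\,h(X,Y)\partial_r,\qquad
\hat R(X,Y)Z=R^h(X,Y)Z-h(Y,Z)X+h(X,Z)Y,
\]
so $C_m$ is Ricci flat. Take an orthonormal frame $e_a$ of $Q$ adapted to the product. None of the sectional
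curvatures $m-2$, $\frac{m-2}{m-4}$, $0$ of its coordinate planes equals $1$. Hence $\hat R(e_a,e_b)$ is a
nonzero multiple of $e_a\wedge e_b$ for all $a\neq b$. We put $S=TQ$ and $F=TC_m$.
\end{ex}

\begin{ex}[{compare \cite[Example 2]{MR}}]\label{ex:E}
The plane wave $h=2\,\d u\,\d v+\d x^2+\d y^2+(x^2-y^2)\d u^2$ on $\R^4$ is Ricci flat, $\partial_v$ is parallel, and
\[
R^h(\partial_x,\partial_u)=\partial_v\wedge\partial_x,\qquad R^h(\partial_y,\partial_u)=-\partial_v\wedge\partial_y .
\]
Let $E$ be $\R_{>0}\times\R\times\R^4$ with the metric $\hat g=2\,\d s\,\d w+s^2h$ of index $2$. The field
$\partial_w$ is parallel, $\hat\nabla_{\partial_s}\partial_s=0$, and for vector fields $X,Y$ on $\R^4$,
\[
\hat\nabla_X\partial_s=\hat\nabla_{\partial_s}X=s^{-1}X,\qquad \hat\nabla_XY=\nabla^h_XY-s\,h(X,Y)\partial_w .
\]
It follows that $\hat R(X,Y)Z=R^h(X,Y)Z$ on $\R^4$ and that all other curvature components vanish. So $E$ is
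a Ricci flat cone, with $\xi=s\partial_s+w\partial_w$. We put $S=\spn\{\partial_v,\partial_x,\partial_y\}$ and
$F=S\oplus\R\partial_w$. Then $F^\perp$ is spanned by the two parallel vector fields $\partial_w$ and
$u\partial_w+s^{-1}\partial_v$.
\end{ex}

Both examples have the following properties, the first by Lemma~\ref{lem:plane}.
\begin{itemize}
\item[(a)] On any product containing the factor, a self-adjoint endomorphism that commutes with all
curvature operators acts as a scalar on $S$.
\item[(b)] $S\perp\xi$, and $F$ is spanned by $S$ and the derivatives $\hat\nabla_XY$ of sections $X,Y$ of $S$.
\end{itemize}

For the three parts of the list we take
\[
\begin{array}{lll}
\text{(i)}&\hat M=\R^k\times C_{m}\times(C_5)^{l-1},\quad m=n+1-k-5(l-1)\geq5,&c=1,\\[1mm]
\text{(ii)}&\hat M=\R^{k-2}\times E\times(C_5)^{l-1},&c=-1,\\[1mm]
\text{(iii)}&\hat M=\R^{n+1},\quad k=n+1,\quad l=0,&c=1.
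\end{array}
\]
The factors $C_m$ in (i) and $\R^{n+1}$ in (iii) are Riemannian or Lorentzian, according to the signature
wanted for $g$. All other factors except $E$ are Riemannian. In each case $\dim\hat M=n+1$, the hypersurface
$\hat g(\xi,\xi)=c$ is nonempty, and $g$ has the required signature.

Let $\pi_1,\dots,\pi_l$ be the orthogonal projections of $\T$ onto the curved factors, and let $S_i\subset F_i$ be
their distributions. The orthogonal complement $P_0$ of $F_1\oplus\dots\oplus F_l$ has a frame of $k$ parallel
sections. Identify $S^2\T$ with the self-adjoint endomorphisms of $\T$ by means of $\hat g$. We claim that its
parallel sections over $M$ are exactly
\begin{equation}\label{eq:all}
A=A_0+a_1\pi_1+\dots+a_l\pi_l,\qquad a_i\in\R,\quad A_0\text{ a parallel section of }S^2P_0.
\end{equation}
These sections are clearly parallel. Conversely, a parallel $A$ commutes with $\hat R(X,Y)$ for $X,Y\in TM$, and
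hence with all curvature operators, since $\hat R(\xi,\cdot)=0$. By (a), $A$ acts on $S_i$ as a scalar $a_i$.
This scalar is constant, being an eigenvalue of a parallel endomorphism. By (b), $S_i$ is tangent to $M$, and
the parallel subbundle $\ker(A-a_i\Id)$ contains $F_i$. So $A_0=A-\sum_ia_i\pi_i$ vanishes on all $F_i$. Being
self-adjoint, it lies in $S^2P_0$, which proves the claim. The $a_i$ in \eqref{eq:all} are determined by
$A|_{F_i}$, so the parallel sections form a space of dimension $D=k(k+1)/2+l$, for every choice of the ball $M$.

If $D\geq2$, some parallel section $\hat L$ is not a constant multiple of $H$. It has $\Lambda\not\equiv0$, for
otherwise \eqref{eq:ext} would give $\hat L=(\mu/c)H$ with $\mu$ constant. Choose a point where $\Lambda\neq0$, add a
multiple of $\Id$ to make $L$ invertible there, and shrink $M$ to a ball around this point on which $L$ is
invertible. Then $L$ defines a metric that is projectively but not affinely equivalent to $g$.
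Proposition~\ref{prop:ext} therefore applies, and $D(g)=D$. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
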